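\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tor}{\mathcal{I}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ord}{ord}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{question}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Fibered faces of a random fibered 3--manifold]{A random fibered 3--manifold has only\\ one pair of fibered faces}
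\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fibrations of a 3--manifold over the circle are organized into the fibered faces of its Thurston norm ball. How many such faces should a fibered manifold be expected to have? We show that the answer is the least possible. Fix a closed surface of genus at least 3, prescribe the action of the monodromy on homology, and choose the rest of the monodromy by a random walk on the Torelli group. Outside an event of exponentially small probability, the only fibered faces of the mapping torus are the one it was built with and its negative. The same holds for random free-by-cyclic groups.

The obstruction comes from the Alexander polynomial. For a walk of length $n$, all but two of the vertices of its Newton polytope have coefficients divisible by a power of $2$ that is exponential in $n$. We prove this for a general class of random products of matrices of Laurent polynomials.
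\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g$ and $\phi$ a mapping class of $\Sigma$. The mapping torus $M_\phi$ comes with a fibration
\[
\Sigma \to M_\phi \to S^1 .
\]
As soon as $b_1(M_\phi)\geq 2$, it has infinitely many others. Thurston \cite{Thurston} showed that they fall into finitely many families: the classes of fibrations are the integral points in the open cones on certain faces of the Thurston norm ball, called the \emph{fibered faces}. These faces occur in antipodal pairs. One pair is there by construction, and the subject of this paper is whether there are more.

\begin{question}\label{q:main}
How many fibered faces does a typical fibered 3--manifold with $b_1\geq 2$ have?
\end{question}

There can certainly be many. McMullen and Taubes \cite{McMullenTaubes} used a manifold with several inequivalent fibered faces to construct inequivalent symplectic forms. Dunfield and Ramakrishnan \cite{DunfieldRamakrishnan}, Long and Reid \cite{LongReid} and Agol \cite{Agol} found towers of covers in which the number of fibered faces tends to infinity. On the other hand, the customary picture of a norm ball shows just one fibered pair; see for instance \cite[Section 1.1]{Dunfield}. We do not know of a formal conjecture in the literature, or of any earlier theorem saying which behavior is the usual one. Here we show that the customary picture is right.

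A random walk on the whole mapping class group gives $b_1=1$, where there is nothing to ask. We therefore prescribe the homology, as Rivin does in \cite{Rivin}. The \emph{Torelli group} $\Tor_g$ consists of the mapping classes acting trivially on $H_1(\Sigma;\Z)$, and it is finitely generated when $g\geq3$ \cite{Johnson}. Fix any finite symmetric generating set, and let $w_n$ be a product of $n$ generators chosen independently and uniformly. Given a mapping class $f$, our random manifold is $M_{fw_n}$. It has the same homology as $M_f$, so by varying $f$ we get every value of $b_1$ up to $2g+1$.

\begin{theorem}\label{thm:main}
Let $g\geq3$ and let $f$ be any mapping class. There is a $c>0$ such that for all large $n$, with probability at least $1-e^{-cn}$, the manifold $M_{fw_n}$ has exactly one pair of fibered faces.
\end{theorem}

The conclusion has two other readings. For a hyperbolic manifold it says, by Fried \cite{Fried}, that all fibrations have the same pseudo-Anosov suspension flow, up to isotopy, reparametrization and reversal. By Friedl and Vidussi \cite{FriedlVidussi}, it also says that the symplectic cone of $S^1\times M_{fw_n}$ has exactly two components.

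The other faces miss being fibered by a wide margin. A fibered face gives a vertex of the Newton polytope of the Alexander polynomial whose coefficient is $\pm1$. What we will actually prove is:

\begin{theorem}\label{thm:coeffs}
In the setting of Theorem~\ref{thm:main}, suppose $b_1(M_f)\geq2$ and fix a prime $p$. There is a $c>0$ such that for all large $n$, with probability at least $1-e^{-cn}$, all but two of the vertex coefficients of the Alexander polynomial of $M_{fw_n}$ are divisible by $p^{\lceil cn\rceil}$.
\end{theorem}

\subsection{Free-by-cyclic groups}

Question~\ref{q:main} makes equally good sense for the mapping torus $G_\phi=F_r\rtimes_\phi\Z$ of an automorphism of a free group. By work of Kielak \cite{Kielak}, the homomorphisms $G_\phi\to\Z$ with finitely generated kernel again fill out finitely many open polyhedral cones, which we call \emph{fibered cones}. The role of the Torelli group is played by the group $\IA_r$ of automorphisms acting trivially on homology, which is finitely generated \cite{Magnus}. The answer turns out to be the same.

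\begin{theorem}\label{thm:free}
Let $r\geq 3$, let $f\in\Aut(F_r)$, and let $w_n$ be the random walk on $\IA_r$ given by a finite symmetric generating set. There is a $c>0$ such that for all large $n$, with probability at least $1-e^{-cn}$, the group $G_{fw_n}$ has exactly one pair of fibered cones.
\end{theorem}

\subsection{Earlier work}

Random elements of $\Tor_g$ are pseudo-Anosov (Maher \cite{Maher}, Malestein and Souto \cite{MalesteinSouto}), and several results single out the given fibration among all the fibrations of the mapping torus. Rivin \cite{Rivin} observed that, by a theorem of Bachman and Schleimer \cite{BachmanSchleimer}, any other fiber of a random mapping torus has large genus. Irmer \cite{Irmer} showed that a hyperbolic 3--manifold has at most one fibration with monodromy in the Torelli group. These results do not limit the number of fibered faces, since a further face could consist entirely of fibers of large genus.

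That fibering itself can be rare was shown by Dunfield and D~Thurston \cite{DunfieldThurston} for manifolds of tunnel number one. They decide fibering by Brown's criterion, which applies to groups with two generators and one relator.

\subsection{Other models}

Theorem~\ref{thm:main} does not cover every reasonable meaning of Question~\ref{q:main}. In genus 2 the Torelli group is not finitely generated, so our model is not available. We do not treat a walk on the whole mapping class group conditioned on the rare event $b_1\geq2$. Nor do we treat pure braids, where the proof would need a substitute for twists about separating curves. Finally, we make no attempt to estimate $c$.

\subsection{Ingredients of the proof}

The Alexander polynomial of a mapping torus is the characteristic polynomial of a matrix of Laurent polynomials, the Magnus matrix of the monodromy. We construct a finite set of words, called blocks, whose matrices have high degree but are trivial mod~$p$. A long random word contains many blocks, and we show that together they force divisibility at the vertices.

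Several techniques are borrowed. Obstructing a fibration by a fixed pattern that occurs in a long random word is the method of \cite{DunfieldThurston}. McMullen \cite{McMullen} and Dunfield \cite{Dunfield} compared mapping tori whose monodromies differ by an element of the kernel of such a representation. Putting matrices in general position with a finite set of correctors goes back to Abels, Margulis and Soifer \cite{AMS}. Our control of cancellation is a cyclic, ultrametric form of Gou\"ezel's pivoting \cite{Gouezel}, which P\'eneau \cite{Peneau} adapted to matrix products. Lastly, we use Looijenga's theorem on Prym representations \cite{Looijenga}, which was applied to random Torelli elements in \cite{BaikEtAl}.

\subsection{Outline of contents}

Section~\ref{sec:obstruction} reduces the counting of fibered faces to a question about characteristic polynomials. Section~\ref{sec:idea} states a theorem on random matrices that answers it, and explains the proof in a toy case. We build the blocks in Section~\ref{sec:blocks}, and show in Section~\ref{sec:ubiquity} that enough of them escape cancellation. Section~\ref{sec:proof} checks that the matrix theorem applies to the Magnus representations and completes the proofs.

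\section{An algebraic obstruction to fibering}\label{sec:obstruction}

We handle the two settings together. Let $\pi$ be either $\pi_1(\Sigma)$ with $g\geq3$, or $F_r$ with $r\geq3$. Set $d=-\chi(\pi)$, so $d$ is $2g-2$ or $r-1$. Automorphisms of $\pi_1(\Sigma)$ are always assumed to preserve orientation. For an automorphism $\phi$ of $\pi$, let $G_\phi=\pi\rtimes_\phi\Z$. A nonzero class $\alpha\in H^1(G_\phi;\Z)$ is \emph{fibered} if its kernel is finitely generated. In the surface case, these are the classes of fibrations of $M_\phi$ by Stallings' theorem \cite{Stallings}.

The next result is due to Thurston \cite{Thurston} for surfaces. For free groups it combines \cite{BNS,GMSW,FunkeKielak,Kielak}, the seminorm being the width of the $L^2$--torsion polytope.

\begin{theorem}\label{thm:cones}
There is a seminorm $\|\cdot\|_T$ on $H^1(G_\phi;\R)$, which is the maximum of finitely many linear functions, such that:
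\begin{enumerate}
\item If $\alpha$ is primitive and fibered, then $\ker\alpha$ is a closed surface group or a free group, and $\|\alpha\|_T=-\chi(\ker\alpha)$.
\item The fibered classes are exactly the integral classes in the interiors of certain of the maximal cones on which $\|\cdot\|_T$ is linear.
\end{enumerate}
\end{theorem}

The open cones in (2) are the \emph{fibered cones}. Each is determined by the linear function with which $\|\cdot\|_T$ agrees on it.

\subsection{The Magnus representation}\label{sub:magnus}

Fix an epimorphism $\theta$ from $\pi$ to a nontrivial free abelian group $H$, written multiplicatively. Choose standard generators for $\pi$ so that the image $x\in H$ of the first one is not a cube. We will use the rings
\[
R=\Z[H]\ \subset\ R'=R\big[(x-1)^{-1}\big]\ \subset\ K,
\]
where $K$ is the field of fractions of $R$.

Consider the cellular chain complex of $\pi$ with coefficients in $R'$. The first 1--cell has boundary $x-1$, which is a unit. In the surface case, the coefficient of the second 1--cell in the boundary of the 2--cell is also $x-1$. Cancelling these entries shows that the complex is chain homotopy equivalent to a free module of rank $d$ in degree one. Thus $H_1(\pi;R')\cong (R')^d$, the other homology groups vanish, and this description is preserved by any change of coefficients from $R'$ to a field.

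The group $\Aut_\theta$ of automorphisms $\phi$ with $\theta\circ\phi=\theta$ acts on $H_1(\pi;R')$. This is the \emph{Magnus representation}
\[
\rho\colon \Aut_\theta\to\GL_d(R').
\]
The inner automorphisms act as the scalar matrices $H$. Each $\rho(\phi)$ preserves the image of the finitely generated $R$--module $H_1(\pi;R)$, so its eigenvalues are integral over $R$. As $R$ is integrally closed, the polynomial
\[
\Delta_\phi=\det\big(t-\rho(\phi)\big)
\]
lies in $R[t]$. Applying this to $\phi^{-1}$ as well shows that $\det\rho(\phi)=\pm h_0$ for some $h_0\in H$.

We regard $\Delta_\phi$ as an element of $\Z[H\times\pair{t}]$. Its Newton polytope is the convex hull of the monomials that occur in it. Two of the vertices are $t^d$ and $h_0$. All the others have $t$--degree strictly between $0$ and $d$, and we call them \emph{side vertices}.

Suppose now that $H$ is the largest free abelian quotient of $\pi$ on which $\phi$ acts trivially. Then $H\times\pair{t}$ is $H_1(G_\phi;\Z)$ modulo torsion, and $\Delta_\phi$ is the usual multivariable Alexander polynomial. The following lemma is a form of the classical fact that fibered classes have monic Alexander polynomials (compare \cite{McMullen,Dunfield}). We give a proof that covers both settings.

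\begin{lemma}\label{lem:obstruction}
In this situation, suppose no side vertex of $\Delta_\phi$ has coefficient $\pm1$. Then $G_\phi$ has exactly one pair of fibered cones.
\end{lemma}

\begin{proof}
Call a class $\alpha$ \emph{generic} if $\alpha(x)\neq0$ and $\alpha$ takes distinct values on the monomials of $\Delta_\phi$. This excludes finitely many hyperplanes. Let $\alpha$ be generic, primitive and fibered. For a field $\F$, make $\mathcal L=\F[s^{\pm1}]$ a $G_\phi$--module via $\alpha$, so that $H_*(G_\phi;\mathcal L)=H_*(\ker\alpha;\F)$ is finite dimensional. We have the Wang sequence
\[
\cdots\to H_i(\pi;\mathcal L)\xrightarrow{\ t-\phi_*\ }H_i(\pi;\mathcal L)\to H_i(G_\phi;\mathcal L)\to H_{i-1}(\pi;\mathcal L)\to\cdots.
\]
Consider an endomorphism of a finitely generated $\mathcal L$--module with finite dimensional cokernel. Its index, the dimension of the cokernel minus that of the kernel, is additive in short exact sequences. It is zero for a torsion module. For a free module it is the span of the determinant, that is, the difference between its highest and lowest exponents.

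Since $\alpha(x)\neq0$, the modules $H_i(\pi;\mathcal L)$ are torsion for $i\neq1$. Hence $-\chi(\ker\alpha)$ is the span of the image of $\Delta_\phi$ in $\F[s^{\pm1}]$. In particular, this span does not depend on $\F$. So the two vertices at which $\alpha$ is extremal have coefficients divisible by no prime. By hypothesis they must be $t^d$ and $h_0$, and therefore
\[
\|\alpha\|_T=\big|\alpha(t^dh_0^{-1})\big|.
\]
Generic rational directions are dense in any fibered cone, so the linear function of that cone is $\alpha\mapsto\pm\alpha(t^dh_0^{-1})$. Thus there are at most two fibered cones. The projection $G_\phi\to\Z$ and its negative supply two.
\end{proof}

\section{The idea of the proof}\label{sec:idea}

What remains is a question about matrices. For $v\in\Hom(H,\R)$ and $z=\sum z_hh\in R$, set
\[
|z|_v=\max\big\{e^{v(h)}\ \big|\ z_h\neq0\big\},
\]
with $|0|_v=0$. This extends to an ultrametric absolute value on $K$. Its logarithm is the degree in the direction $v$.

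\begin{definition}\label{def:rich}
Let $d\geq2$. A subgroup $\Gamma\leq\GL_d(R')$ containing the scalars $H$ is \emph{rich} if:
\begin{enumerate}
\item The characteristic polynomials of its elements lie in $R[t]$.
\item Its Zariski closure over $K$ contains $\SL_d$.
\item It contains a matrix $1+Y$ with $Y\neq0$ and $Y^2=0$.
\item For each $v\neq0$ it contains a $\gamma$ with $|\tr\gamma|_v^d>|\det\gamma|_v$.
\end{enumerate}
\end{definition}

Multiplying a matrix by a scalar in $H$ changes its characteristic polynomial by a monomial substitution. The coefficients at the side vertices therefore depend only on its class in $\Gamma/H$.

\begin{theorem}\label{thm:matrix}
Let $\Gamma$ be rich, let $B\in\Gamma$, and let $p$ be a prime. Let $\Gamma_0$ be a normal subgroup of $\Gamma$ that contains $H$ and some non-scalar matrix. Let $w_n$ be a random walk on $\Gamma_0/H$ whose step distribution has finite symmetric support generating $\Gamma_0/H$. Then there is a $c>0$ such that for all large $n$, with probability at least $1-e^{-cn}$, the coefficient at every side vertex of $\det(t-Bw_n)$ is divisible by $p^{\lceil cn\rceil}$.
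\end{theorem}

\subsection{A toy problem}

Multiply together $n$ polynomials, each chosen at random from $1+x$ and $1+2x$. If $1+2x$ is chosen $q$ times, the leading coefficient is $2^q$. Here is a roundabout way to see that it is divisible by $2^q$. Besides the usual degree, use a discounted degree, in which each factor of $2$ in a coefficient lowers the degree of that term by one. The factor $1+2x$ has degree $1$ but discounted degree $0$. So the product has degree $n$ and discounted degree at most $n-q$, and the leading coefficient must account for the difference.

The point of this argument is that it never computes a coefficient. It needs only a lower bound for the degree and an upper bound for the discounted degree.

\subsection{Outline of the proof}

The coefficient of $t^{d-k}$ in $\det(t-A)$ is $\pm\tr\wedge^kA$, and we apply the toy argument to these traces. The part of $1+2x$ is played by matrices that are congruent to the identity mod~$p$. The upper bound comes from submultiplicativity. The lower bound is harder, since the leading terms in a product of matrices can cancel.

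To deal with this, we make the blocks nearly rank one in the relevant exterior powers, and give each block a random corrector at either end. If no cancellation occurs between any two consecutive blocks, then the degree of the trace is close to the sum of the degrees of the pieces (Lemma~\ref{lem:defect}). When cancellation does occur between two blocks, we give up on both and treat them as ordinary letters. It is very unlikely that this costs us half of the blocks (Lemma~\ref{lem:survive}). The two degrees then differ by an amount linear in $n$. Since they are $O(n)$--Lipschitz in $v$, it is enough to consider finitely many directions.

\section{The blocks}\label{sec:blocks}

Throughout this section we work in the setting of Theorem~\ref{thm:matrix}. We fix $v\neq0$ and write $|\cdot|$ for $|\cdot|_v$.

\subsection{Sizes of matrices}

Let $\|X\|$ be the largest absolute value of an entry of $X$. This norm is ultrametric and submultiplicative, and $|\tr X|\leq\|X\|$. For $A\in\GL_d(K)$ put
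\[
\sigma_k(A)=\log\|\wedge^kA\|\qquad(0\leq k\leq d).
\]
Gaussian elimination, always pivoting on a largest entry, gives
\[
A=U\,\mathrm{diag}(\delta_1,\dots,\delta_d)\,U',\qquad|\delta_1|\geq\dots\geq|\delta_d|,
\]
where $U$, $U'$ and their inverses have norm $1$. Then $\sigma_k(A)=\log|\delta_1\cdots\delta_k|$. For $0<k<d$ we define
\[
\gap_k(A)=2\sigma_k(A)-\sigma_{k-1}(A)-\sigma_{k+1}(A)=\log|\delta_k/\delta_{k+1}|\geq0 .
\]
Separating out the largest diagonal entry of the exterior power, we get
\begin{equation}\label{eq:rankone}
\wedge^kA=\lambda(\xi\eta+E),\qquad|\lambda|=e^{\sigma_k(A)},\quad\|E\|=e^{-\gap_k(A)},
\end{equation}
where $\xi$ is a column vector and $\eta$ is a row vector, both of norm $1$.

We need not know that every gap can be made large. Let $J$ be the set of those $k$ with $0<k<d$ for which $\gap_k$ is unbounded on $\Gamma$. Then $J$ is nonempty. Indeed, the element $\gamma$ of Definition~\ref{def:rich}(4) has an eigenvalue, in a valued extension of $K$, of absolute value greater than $|\det\gamma|^{1/d}$. So $\sigma_1-\sigma_d/d$ is unbounded on its powers, which is impossible if all the gaps are bounded.

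The second differences of $k\mapsto\sigma_k$ are bounded at indices outside $J$. Hence there is a constant $C_0\geq0$ such that, whenever $i<j$ are consecutive elements of $J\cup\{0,d\}$ and $i<k<j$,
\begin{equation}\label{eq:interp}
\sigma_k(W)\leq\frac{j-k}{j-i}\,\sigma_i(W)+\frac{k-i}{j-i}\,\sigma_j(W)+C_0\qquad\text{for all }W\in\Gamma .
\end{equation}

\subsection{Correctors}

Let $\Gamma(p)$ be the group of elements of $\Gamma$ congruent to the identity mod $pR'$, and set
\[
N=\big[[\Gamma_0,\Gamma_0],\Gamma(p)\big].
\]
This is a normal subgroup of $\Gamma$ lying in $[\Gamma_0,\Gamma_0]\cap\Gamma(p)\cap\SL_d$.

The group $N$ is Zariski dense in $\SL_d$. To see this, recall that $\PGL_d$ is simple, so any normal subgroup of $\Gamma$ containing a non-scalar matrix has dense image in $\PGL_d$. This applies to $\Gamma_0$, and also to $\Gamma(p)$, which contains $(1+Y)^p=1+pY$. The commutator of two dense subgroups of $\PGL_d$ is again dense. So $N$ has dense image in $\PGL_d$, and hence is dense in $\SL_d$.

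\begin{lemma}\label{lem:correctors}
There are $y_1,\dots,y_L\in N$ and $\kappa>0$, with $\sigma_k(y_a)\leq\kappa$ for all $a$ and $k$, that have the following property. For any $X,X'\in\GL_d(K)$, the inequalities
\begin{equation}\label{eq:corrector}
\sigma_k(Xy_aX')\geq\sigma_k(X)+\sigma_k(X')-\kappa\qquad(0\leq k\leq d)
\end{equation}
hold for all but at most $\frac12 3^{-8}L$ values of $a$.
\end{lemma}

\begin{proof}
Let $m_k=\dim\End(\wedge^kK^d)$, and take $L\geq2\cdot3^8\sum_km_k$. We choose the $y_a$ one at a time so that, for each $k$, any $m_k$ or fewer of the matrices $\wedge^ky_a$ are linearly independent. At each step we must avoid finitely many proper linear subspaces of the spaces $\End(\wedge^kK^d)$. The exterior powers are absolutely irreducible representations of $\SL_d$, so by Burnside's theorem each such subspace pulls back to a proper subvariety of $\SL_d$. As $\SL_d$ is irreducible and $N$ is dense, the choice is possible.

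Now pick $\kappa$, larger than all the $\sigma_k(y_a)$, so that every matrix unit in $\End(\wedge^kK^d)$ is a linear combination of any $m_k$ of the $\wedge^ky_a$ with coefficients of absolute value at most $e^\kappa$. Suppose the $k$th inequality in \eqref{eq:corrector} failed for $m_k$ values of $a$. By the ultrametric inequality, every matrix unit $Z$ would satisfy
\[
\|(\wedge^kX)\,Z\,(\wedge^kX')\|<\|\wedge^kX\|\,\|\wedge^kX'\|.
\]
But equality holds for the $Z$ that pairs a largest column of $\wedge^kX$ with a largest row of $\wedge^kX'$. So fewer than $\sum_km_k$ values of $a$ fail in all.
\end{proof}

Fix a number $\Omega$ with
\begin{equation}\label{eq:Omega}
\Omega>8\kappa\qquad\text{and}\qquad\Omega/2-2\kappa\geq d(C_0+1).
\end{equation}

\begin{lemma}\label{lem:psi}
There is a $\psi\in N$ with $\gap_k(\psi)\geq\Omega$ and $\sigma_k(\psi)\geq\Omega/2$ for all $k\in J$.
\end{lemma}

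\begin{proof}
Given $X$ and $X'$, choose $a$ so that \eqref{eq:corrector} holds. Combining this with submultiplicativity for $\sigma_{k\pm1}$ gives
\begin{equation}\label{eq:gaps}
\gap_k(Xy_aX')\geq\gap_k(X)+\gap_k(X')-4\kappa\qquad(0<k<d).
\end{equation}
For each $k\in J$ take an element of $\Gamma$ whose $k$th gap is at least $\Omega+4d\kappa$. Multiply these elements together, inserting a suitable corrector at each step. Since gaps are nonnegative, \eqref{eq:gaps} shows that the product $\gamma$ has $\gap_k(\gamma)\geq\Omega+4\kappa$ for all $k\in J$.

Using \eqref{eq:gaps} once more, we find an $a$ such that $\psi=\gamma y_a\gamma^{-1}$ has the required gaps. This element lies in $N$ because $N$ is normal. Finally, $k\mapsto\sigma_k(\psi)$ is concave and vanishes at $0$ and $d$, so it is nonnegative. Thus $2\sigma_k(\psi)\geq\gap_k(\psi)$.
\end{proof}

\begin{definition}
A \emph{block} is a product $y_a\psi y_b$, together with its labels $a,b\in\{1,\dots,L\}$. Suppose a matrix $W$ stands between two blocks, as in
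\[
\cdots(y_a\psi y_b)\;W\;(y_{a'}\psi y_{b'})\cdots.
\]
We say that the first block is \emph{linked} to the second if
\[
\sigma_k(\psi\,y_b\,W\,y_{a'}\,\psi)\geq2\sigma_k(\psi)+\sigma_k(W)-2\kappa\qquad\text{for all }k.
\]
\end{definition}

Apply Lemma~\ref{lem:correctors} first to the pair $(W,\psi)$ and then to the pair $(\psi,Wy_{a'}\psi)$. This shows that for any fixed $W$, if $b$ and $a'$ are independent and uniform, then
\begin{equation}\label{eq:linkprob}
\Pr(\text{the blocks are not linked})\leq3^{-8}.
\end{equation}

\subsection{The discounted degree}

For $\beta>0$ and $z=\sum z_hh\in R$, put
\[
|z|'=\max\big\{e^{v(h)-\beta\ord_p(z_h)}\ \big|\ z_h\neq0\big\}.
\]
By Gauss's lemma, this also extends to an ultrametric absolute value on $K$. Since $|x-1|'=|x-1|$, we have $|z|'\leq|z|$ for all $z\in R'$. Each block has the form $1+pZ$ where $Z$ has entries in $R'$. We can therefore fix $\beta$ so large that every entry $z$ of every block has $|z|'\leq1$.

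For $A\in\Gamma$, set
\[
\tau_k(A)=\log|\tr\wedge^kA|\qquad\text{and}\qquad\tau_k'(A)=\log|\tr\wedge^kA|',
\]
allowing the value $-\infty$. Let $k\mapsto\hat\tau_k(A)$ be the least concave function on $\{0,\dots,d\}$ lying above $k\mapsto\tau_k(A)$. It is finite because $\tau_0$ and $\tau_d$ are. The \emph{defect} of $A$ is
\[
D_\beta(A,v)=\min_{0<k<d}\big(\hat\tau_k(A)-\tau'_k(A)\big).
\]
It is unchanged by conjugation and by scalars in $H$. The next lemma is the reason for all of these definitions.

\begin{lemma}\label{lem:defect}
Suppose $A=Q_1W_1Q_2W_2\cdots Q_qW_q$, where the $Q_l$ are blocks and $W_l\in\Gamma$. If each $Q_l$ is linked to $Q_{l+1}$, with indices taken mod $q$, then $D_\beta(A,v)\geq q$.
\end{lemma}

\begin{proof}
Write $S_k=\sum_l\sigma_k(W_l)$. By the choice of $\beta$ and submultiplicativity,
\begin{equation}\label{eq:upper}
\tau'_k(A)\leq S_k\qquad\text{for all }k.
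\end{equation}

For the lower bound, first take $k\in J$. Write $\wedge^k\psi=\lambda(\xi\eta+E)$ as in \eqref{eq:rankone}, so that $\|E\|\leq e^{-\Omega}$. If $Q_l$ has labels $a_l$ and $b_l$, set
\[
X_l=\wedge^k(y_{b_l}W_l\,y_{a_{l+1}})\qquad\text{and}\qquad\omega_l=e^{\sigma_k(W_l)}.
\]
Then $\|X_l\|\leq e^{2\kappa}\omega_l$, and linking says that
\[
\|(\xi\eta+E)X_l(\xi\eta+E)\|\geq e^{-2\kappa}\omega_l .
\]
The terms here that involve $E$ have norm at most $e^{2\kappa-\Omega}\omega_l<e^{-2\kappa}\omega_l$. It follows that
\begin{equation}\label{eq:scalar}
|\eta X_l\xi|\geq e^{-2\kappa}\omega_l\geq e^{-4\kappa}\|X_l\|.
\end{equation}

Now expand
\[
\tr\wedge^kA=\lambda^q\,\tr\prod_{l=1}^q(\xi\eta+E)X_l
\]
into $2^q$ terms. The term with no $E$ is $\lambda^q\prod_l\eta X_l\xi$; call it the main term. Consider a term with $s\geq1$ factors of $E$. Each $X_l$ with $\xi\eta$ on both sides of it, in the cyclic order, contributes the scalar $\eta X_l\xi$. At most $2s$ of the $X_l$ are adjacent to an $E$, and we bound those by their norms. By \eqref{eq:scalar}, the absolute value of the term is at most $e^{(8\kappa-\Omega)s}<1$ times that of the main term. Since the absolute value is ultrametric, the whole sum has the same absolute value as the main term. Using \eqref{eq:scalar}, Lemma~\ref{lem:psi} and \eqref{eq:Omega}, we get
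\begin{equation}\label{eq:lower}
\tau_k(A)\geq S_k+q(\Omega/2-2\kappa)\geq S_k+qd(C_0+1)\qquad(k\in J).
\end{equation}
Blocks have determinant $1$, so also $\tau_k(A)=S_k$ for $k=0$ and $k=d$.

Finally, suppose $k$ lies strictly between consecutive elements $i<j$ of $J\cup\{0,d\}$. Since $J$ is nonempty, at least one of $i$ and $j$ is in $J$. Both weights in \eqref{eq:interp} are at least $1/d$. Therefore \eqref{eq:lower} and \eqref{eq:interp} give
\[
\hat\tau_k(A)\geq\frac{j-k}{j-i}\,\tau_i(A)+\frac{k-i}{j-i}\,\tau_j(A)\geq(S_k-qC_0)+q(C_0+1)=S_k+q .
\]
By \eqref{eq:lower}, the bound $\hat\tau_k(A)\geq S_k+q$ holds for $k\in J$ too. Comparing with \eqref{eq:upper} proves the lemma.
\end{proof}

\section{Ubiquity of linked blocks}\label{sec:ubiquity}

A long random word will contain some consecutive blocks that are not linked. If we discard such a pair, their two neighbors become consecutive, and these may fail to be linked in turn. We now show that the process very probably stops early, whatever the rest of the word is.

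\begin{lemma}\label{lem:survive}
Fix $V_1,\dots,V_m\in\Gamma$, and let $Q_1,\dots,Q_m$ be blocks whose $2m$ labels are independent and uniform. With probability at least $1-3^{8-m}$, the product $A=Q_1V_1\cdots Q_mV_m$ satisfies $D_\beta(A,v)\geq m/2$.
\end{lemma}

\begin{proof}
Write the word around a circle, and call all the blocks \emph{active}. If some active block is not linked to the next active one, make both inactive. Inactive blocks stay in the word, where they form part of the matrix between two active blocks. Repeat this step until it no longer applies or has been done $\lfloor m/4\rfloor$ times. If the process stops after fewer than $\lfloor m/4\rfloor$ steps, then more than $m/2$ blocks are active and each is linked to the next. In that case Lemma~\ref{lem:defect} applies to a cyclic conjugate of $A$.

It remains to bound the probability that there are $\lfloor m/4\rfloor$ steps. At each step, mark the first block of the pair with a left parenthesis and the second with a right parenthesis. All blocks between them were marked at earlier steps. So if we cut the circle at an unmarked block, the pairs can be recovered by matching parentheses. Hence there are at most $3^m$ possibilities for the set of pairs.

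Fix one such set. For a pair $(i,j)$ in it, consider the event that $Q_i$ is not linked to $Q_j$ across the subword between them. This event depends only on the labels $b_i$ and $a_j$ and on the labels of the blocks strictly between $Q_i$ and $Q_j$. List the pairs so that each comes after all those nested inside it. Then $b_i$ and $a_j$ play no part in the event for any earlier pair. By \eqref{eq:linkprob}, each event has probability at most $3^{-8}$ conditional on the earlier ones. Summing over all sets of pairs, the probability in question is at most
\[
3^m\cdot3^{-8\lfloor m/4\rfloor}\leq3^{8-m}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:onedirection}
For each $v\neq0$ there are $\beta_v,c_v>0$ such that for all large $n$
\[
\Pr\big(D_{\beta_v}(Bw_n,v)<c_vn\big)\leq e^{-c_vn}.
\]
\end{proposition}

\begin{proof}
Construct the blocks and the number $\beta_v=\beta$ for this $v$. Each block lies in $[\Gamma_0,\Gamma_0]$, so modulo $H$ it is a word of even length in the support of the step distribution. Padding with cancelling pairs of letters, we may take all these words to have the same length $\ell$. Hence for some $\epsilon>0$, the product of $\ell$ steps of the walk can be sampled as follows. With probability $\epsilon$, take a block with independent uniform labels. Otherwise, sample from a fixed complementary distribution.

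Sample each of the first $\lfloor n/\ell\rfloor$ groups of $\ell$ steps in this way, and let $m$ be the number of blocks obtained. By the Chernoff bound, $m\geq\epsilon n/(2\ell)$ outside an event of probability exponentially small in $n$. Now condition on everything except the labels of the blocks. Up to conjugation and scalars in $H$, the matrix $Bw_n$ has the form in Lemma~\ref{lem:survive}, with $B$ absorbed into $V_m$. That lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Fix lifts to $\Gamma_0$ of the possible steps, and let $A$ be the resulting lift of $Bw_n$. Give $\Hom(H,\R)$ a Euclidean norm. There is a constant $C$ such that $\tau_k(A)\leq Cn$ for every unit vector $v$, every $k$ and every $n\geq1$. Thus the monomials of each $\tr\wedge^kA$ lie in the ball of radius $Cn$. So when this trace is nonzero, $\tau_k(A)$ and $\tau'_k(A)$ are $Cn$--Lipschitz functions of $v$, for any fixed $\beta$. The function $\hat\tau_k(A)$ is a maximum of convex combinations of the $\tau_j(A)$, so it is $Cn$--Lipschitz as well.

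Cover the unit sphere by finitely many balls, where the ball centered at $v$ has radius $c_v/(4C)$. Apply Proposition~\ref{prop:onedirection} at their centers. Outside an event of exponentially small probability, every unit vector $v'$ then satisfies
\begin{equation}\label{eq:alldirections}
D_{\beta_v}(A,v')\geq c_vn/2
\end{equation}
for one of the centers $v$.

Assume this holds, and let $ht^{d-k}$ be a side vertex of $\det(t-A)$ with coefficient $z_0\in\Z$. The linear functions maximized only at this vertex form a nonempty open cone. Choose one whose restriction $v'$ to $H$ is a unit vector, and let $u$ be its value on $t$. Computing with $v'$, we have $\tau_k(A)=v'(h)$ and
\[
\tau_j(A)+(d-j)u\leq\tau_k(A)+(d-k)u\qquad\text{for all }j .
\]
So $j\mapsto\tau_j(A)$ lies below an affine function that it touches at $k$, and therefore $\hat\tau_k(A)=v'(h)$. On the other hand, the definition of $|\cdot|'$ gives $\tau'_k(A)\geq v'(h)-\beta_v\ord_p(z_0)$. Now \eqref{eq:alldirections} yields
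\[
\ord_p(z_0)\geq\frac{c_v}{2\beta_v}\,n .
\]
As there are only finitely many centers, the theorem follows.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We return to the notation of Section~\ref{sub:magnus}, and show that $\Gamma=\rho(\Aut_\theta)$ is rich for every choice of $\theta$. Condition (1) of Definition~\ref{def:rich} was checked there. For surfaces we need one further result, which is a weak form of the main theorem of \cite{Looijenga}.

\begin{theorem}[Looijenga]\label{thm:looijenga}
Let $g\geq3$, and let $\zeta\colon\pi_1(\Sigma)\to\C^\times$ be a character of order $3$. The stabilizer of $\zeta$ in the mapping class group acts projectively on $H_1(\Sigma;\C_\zeta)$, and its image is Zariski dense in $\PGL_{2g-2}(\C)$.
\end{theorem}

In fact, Looijenga shows that the image is arithmetic in a unitary group of signature $(g-1,g-1)$.

\begin{lemma}\label{lem:surfacerich}
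If $\pi=\pi_1(\Sigma)$ with $g\geq3$, then $\Gamma$ is rich, and some twist about a separating curve has non-scalar image.
\end{lemma}

\begin{proof}
The module $H_1(\pi;R)$ carries the equivariant intersection form $\pair{\cdot,\cdot}$, which is skew-Hermitian for the involution $h\mapsto h^{-1}$ of $R$. A separating simple closed curve $c$ lifts to the cover defined by $\theta$, and so gives a class in $H_1(\pi;R)$ with $\pair{c,c}=0$. The twist $T_c$ lifts to the product of the twists about all lifts of $c$. With the appropriate sign convention, it therefore acts by
\[
z\mapsto z+\pair{z,c}\,c .
\]

Let $\zeta$ be any nontrivial unitary character of $H$. We claim there are separating curves $c$ and $c'$ with
\begin{equation}\label{eq:pairing}
\zeta\big(\pair{c,c'}\big)\neq0 .
\end{equation}
The group $[\pi,\pi]$ is normally generated by separating simple closed curves. Indeed, $\pi$ is generated by simple loops any two of which cross exactly once, and the commutator of two such loops is homotopic to the boundary of a one-holed torus. Also, $H_1(\Z^{2g};\C_\zeta)=0$, so the five-term exact sequence shows that $H_1(\pi;\C_\zeta)$ is spanned by the image of $H_1([\pi,\pi];\Z)$. Hence it is spanned by classes of separating curves. The intersection form on it is nondegenerate by Poincar\'e duality, and this proves the claim. In particular $\rho(T_c)=1+Y$ with $Y\neq0$ and $Y^2=0$, which gives condition (3) and the last assertion of the lemma.

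For condition (4), let $v\neq0$. Choose a nontrivial unitary $\zeta$ that is trivial on $\ker v$, and take $c$ and $c'$ as in \eqref{eq:pairing}. The coefficients of $\pair{c,c'}$ sum to the algebraic intersection number of $c$ and $c'$ in $\Sigma$, which is zero. If $v$ were constant on the monomials of $\pair{c,c'}$, then $\zeta$ would be too, contradicting \eqref{eq:pairing}. So $v$ takes at least two values on them, which means that $|\pair{c,c'}\pair{c',c}|_v>1$. The matrix $\rho(T_cT_{c'})$ has determinant $1$ and trace $d+\pair{c,c'}\pair{c',c}$, so it satisfies (4).

For condition (2), take $\zeta$ of order $3$ with $\zeta(x)\neq1$; this is possible because $x$ is not a cube. The Torelli group is normal in the stabilizer of $\zeta\circ\theta$, and by \eqref{eq:pairing} it has nontrivial image in $\PGL_d(\C)$. By Theorem~\ref{thm:looijenga}, this image is Zariski dense. Hence the specialization of $[\Gamma,\Gamma]$ at $\zeta$ is dense in $\SL_d(\C)$. Thus for any linearly independent regular functions $P_1,\dots,P_m$ on $\SL_d$ over $\Q$, there are $\gamma_1,\dots,\gamma_m\in[\Gamma,\Gamma]$ such that $\det\big(P_i(\gamma_j)\big)$ is nonzero at $\zeta$. This determinant is then nonzero in $K$. So no nonzero regular function on $\SL_d$ over $K$ vanishes on $[\Gamma,\Gamma]$.
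\end{proof}

\begin{lemma}\label{lem:freerich}
If $\pi=F_r$ with $r\geq3$, then $\Gamma$ is rich, and some element of $\IA_r$ has non-scalar image.
\end{lemma}

\begin{proof}
Choose a basis $a_1,\dots,a_r$ of $F_r$ whose images $x_1,\dots,x_r$ in $H$ are all nontrivial. Then $V=H_1(\pi;K)$ is the kernel of the map $K^r\to K$ sending the basis vector $e_i$ to $x_i-1$. For distinct $i,j,k$, the automorphism $a_i\mapsto[a_j,a_k]a_i$ lies in $\IA_r$, and it acts by
\[
z\mapsto z+e_i^*(z)\,u_{jk},\qquad\text{where }u_{jk}=(1-x_k)e_j+(x_j-1)e_k .
\]
This gives condition (3) and the last assertion.

For fixed $i$, the vectors $u_{jk}$ with $j,k\neq i$ span $V\cap\ker e_i^*$. As $K$ has characteristic zero, the Zariski closure of $\Gamma$ contains the map $z\mapsto z+e_i^*(z)u$ for every $u$ in this subspace. The functionals $e_1^*,\dots,e_{r-1}^*$ form a basis of $V^*$. So the closure contains all elementary matrices with respect to the dual basis, which proves (2).

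Given $v\neq0$, pick $j$ with $v(x_j)\neq0$, and pick $i\neq j$. The automorphism $a_i\mapsto a_ja_ia_j^{-1}$ acts on $V$ with eigenvalues $x_j,1,\dots,1$. Since $d\geq2$, either it or its inverse satisfies (4).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:coeffs} and \ref{thm:free}]
Let $H$ be the largest free abelian quotient of $\pi$ on which $f$ acts trivially. It is the same for $fw_n$ as for $f$. If $H$ is trivial, then $b_1=1$ and there is nothing to prove.

Otherwise, $\Gamma=\rho(\Aut_\theta)$ is rich by Lemmas~\ref{lem:surfacerich} and~\ref{lem:freerich}. Let $\Gamma_0$ be the image of the group of automorphisms acting trivially on $H_1(\pi;\Z)$. It is normal in $\Gamma$, and it contains $H$ and a non-scalar matrix. Inner automorphisms map into $H$, so $\rho$ induces an epimorphism from $\Tor_g$ or $\IA_r$ onto $\Gamma_0/H$. This carries our random walk to one of the kind in Theorem~\ref{thm:matrix}. Let $B$ be the image of an automorphism representing $f$.

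By Theorem~\ref{thm:matrix}, with probability at least $1-e^{-cn}$ every side vertex of $\Delta_{fw_n}$ has coefficient divisible by $p^{\lceil cn\rceil}$. This proves Theorem~\ref{thm:coeffs} and its analog for free groups. Lemma~\ref{lem:obstruction} now gives Theorems~\ref{thm:main} and~\ref{thm:free}.
\end{proof}

\begin{remark}
The only properties of $\Tor_g$ used in the last step are that it is finitely generated, normal, trivial on homology, and contains the separating twists. So Theorems~\ref{thm:main} and~\ref{thm:coeffs} also hold for random walks on the Johnson kernel, the group generated by these twists, which is finitely generated for $g\geq4$ \cite{CEP}.
\end{remark}

\end{document}
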